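\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Local extrema of finite random waves]{The Discrepancy of Local Extrema of Finite Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local extrema of a sum of a fixed number $m\ge4$ of plane waves with a common wavelength and random directions, amplitudes and phases. Experiments led Pausinger and Steinerberger to assert that the $N$ extrema of a random wave in the unit square are more regular than a grid, and to conjecture a discrepancy of order $N^{-1/2}$. We prove that, almost surely,
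(a) the discrepancy is $O(N^{-\frac12-\frac1{2m-4}}(\log N)^4)$, and
(b) this exponent is exact unless two of the waves dominate all the others.
For finite sums the extrema therefore beat the grid by a power of $N$, and the conjectured exponent appears only in the limit $m\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random waves.}
Berry's heuristic \cite{Be} models a high-frequency eigenfunction of a chaotic system by a sum of plane waves
\begin{equation}\label{wave}
\psi_L(x)=\sum_{j=1}^m a_j\cos(L\,\xi_j\cdot x+\theta_j),\qquad \xi_j=(\cos\alpha_j,\sin\alpha_j),
\end{equation}
with random amplitudes $a_j$, directions $\alpha_j$ and phases $\theta_j$. It solves $-\Delta\psi_L=L^2\psi_L$ in $\R^2$. Three natural questions about its local extrema are
\begin{enumerate}
\item how many there are, which Longuet-Higgins \cite{LH} answered on average in the Gaussian limit;
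\item how much their number fluctuates (see \cite{CMW,CW,CH} for Gaussian models on manifolds);
\item how evenly they are spread in space.
\end{enumerate}

\subsection{Local extrema and discrepancy.}
Pausinger and Steinerberger \cite{PS} examined the third question numerically, using the star discrepancy $D_N^*$ of the $N$ extrema in the unit square. They found values below those of grids and of independent random points, both of which have $D_N^*$ of order $N^{-1/2}$. They conjectured that the discrepancy for the $n$-th eigenfunction behaves like $c/\sqrt n$. Since $n\asymp L^2\asymp N$, this would be a gain over the grid by a constant factor only. We determine the true rate for the model \eqref{wave} with any fixed $m\ge4$.

\begin{quote}
\textbf{Contribution 1.} Almost surely, the number of extrema in every axis-parallel rectangle in $[0,1]^2$ is proportional to its area, up to an error $O(L^{1-\frac1{m-2}}(\log L)^4)$. Hence the extrema are more regular than the grid by a power of $N$.
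\end{quote}
\begin{quote}
\textbf{Contribution 2.} Unless two waves dominate, almost surely $D_N^*=N^{-\frac12-\frac1{2m-4}+o(1)}$. We also find the exact hyperuniformity exponent of the extrema.
\end{quote}

These results concern finite sums with generic directions. We prove nothing about eigenfunctions of a particular surface, about the graphs and the arithmetic directions used in the experiments of \cite{PS}, or about the Gaussian field $m=\infty$. In the Gaussian case no such gain should be expected: for random spherical harmonics of degree $\ell$, the number of critical points has variance of order $\ell^2\log\ell$ \cite{CW}.

We know of no earlier bound below $N^{-1/2}$ for extrema of random waves. The closest work is on quasi-periodic structures. Soprunova \cite{So} proved that mean values over the isolated zeros of quasi-periodic systems exist. Lachi\`eze-Rey \cite{LR} related the variance of the excursion volume of a finite sum of waves to Diophantine properties of its frequencies. Counting in cut-and-project sets is studied in \cite{HJKW,KL,RSW}. For such sets with a spherical window and a generic lattice, Bj\"orklund and Hartnick \cite{BH} proved the analogue of the upper bound in our Theorem \ref{thm2}. The exponent of our counting error also occurs in the limit theorem of Dolgopyat and Fayad \cite{DF} on visits of a toral translation to a convex body. From these works we take the idea that a few small divisors govern the fluctuations. They do not apply here, because the set that plays the role of the window is singular and moves with the frequencies.

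Section 2 describes the model and Section 3 states the results. The upper bounds are proved in Section 4 and the lower bounds in Section 5.

\section{Generating the extrema from a torus}

\subsection{The model.}
Throughout, $m\ge4$ and $d=m-2$. Let $\T=\R/2\pi\Z$, and let $d\theta$ be the Haar probability measure on $\T^m$. The \emph{parameter} is $p=(a,\alpha)\in(0,\infty)^m\times\T^m$. We always assume that the $\xi_j$ are pairwise non-parallel. Put
\[
f_\theta(x)=\sum_j a_j\cos(\xi_j\cdot x+\theta_j),\qquad \Xi x=(\xi_j\cdot x)_{j\le m},\qquad v_k=\Xi^Tk=\sum_jk_j\xi_j\quad(k\in\Z^m).
\]
Then $\psi_L(x)=f_\theta(Lx)$ and $f_\theta(x+y)=f_{\theta+\Xi y}(x)$. Let $\cE(\theta)\subset\R^2$ be the set of local extrema of $f_\theta$. The extrema of $\psi_L$ in the unit square form the set
\[
\cP_L=L^{-1}\big(\cE(\theta)\cap[0,L]^2\big),\qquad N=\#\cP_L .
\]

We say that the waves $i\neq l$ \emph{dominate} if
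\[
a_i|\xi_i\wedge\xi_l|>\sum_{j\ne i,l}a_j|\xi_j\wedge\xi_l|\qquad\text{and}\qquad a_l|\xi_i\wedge\xi_l|>\sum_{j\ne i,l}a_j|\xi_j\wedge\xi_i| .
\]
Equivalently, the polygon $\sum_{j\ne i,l}[-a_j\xi_j,a_j\xi_j]$ lies in the interior of the parallelogram $[-a_i\xi_i,a_i\xi_i]+[-a_l\xi_l,a_l\xi_l]$. We call $p$ \emph{balanced} if no pair dominates. Comparing perimeters shows that $p$ is balanced whenever the two largest amplitudes make up at most half of $\sum a_j$. For given directions and any $m\ge4$, it also shows that all amplitude vectors close to $(1,\dots,1)$ are balanced. For independent, identically distributed amplitudes with finite mean, the probability of being balanced tends to $1$ as $m\to\infty$.

\subsection{Motivation.}
The following heuristic is not used in the proofs. The number of extrema in a fixed region is a function of $\theta\in\T^m$, and it jumps when an extremum merges with a saddle. Jumps along a curved hypersurface suggest Fourier coefficients of size $|k|^{-(d+1)/2}$. A square of side $L$ averages out the mode $k$ unless $|v_k|\lesssim1/L$. For generic directions, this first happens at $|k|\approx L^{2/d}$. The error should therefore be about $L^2\cdot L^{-(d+1)/d}=L^{1-1/d}$.

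\section{Discrepancy of local extrema}

\subsection{Discrepancy.}
For a set $\cP\subset[0,1]^2$ of $N$ points, let
\[
D_N^*(\cP)=\sup_{y\in[0,1]^2}\Big|\frac{\#(\cP\cap[0,y_1]\times[0,y_2])}{N}-y_1y_2\Big| .
\]
For smooth $G$ with compact support in $(0,1)^2$, integration by parts gives the Koksma--Hlawka inequality
\begin{equation}\label{KH}
\Big|\sum_{y\in\cP}G(y)-N\int G\Big|\le ND_N^*(\cP)\int|\partial_1\partial_2G| .
\end{equation}

\subsection{Results.}
``Almost every'' refers to Lebesgue measure, so the results hold almost surely whenever $(a,\alpha,\theta)$ has a density.

\begin{theorem}\label{thm1}
Let $m\ge4$ and $d=m-2$. For almost every $(a,\alpha,\theta)$ the following holds as $L\to\infty$.
\begin{enumerate}
\item[(i)] There is $\rho=\rho(a,\alpha)>0$ such that
\[
\sup_R\big|\#(\cP_L\cap R)-\rho L^2|R|\big|=O\big(L^{1-1/d}(\log L)^4\big),
\]
where $R$ runs over the axis-parallel rectangles in $[0,1]^2$. In particular,
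\[
D_N^*(\cP_L)=O\big(N^{-\frac12-\frac1{2d}}(\log N)^4\big).
\]
\item[(ii)] If $(a,\alpha)$ is balanced, then $D_N^*(\cP_L)=N^{-\frac12-\frac1{2d}+o(1)}$.
\end{enumerate}
\end{theorem}

The constants in (i) depend on $(a,\alpha,\theta)$. The table compares the resulting exponents with the usual benchmarks.

\begin{center}
\begin{tabular}{l|cccc|c|c}
point set & $m=4$ & $m=5$ & $m=6$ & $m=12$ & grid, random points & Hammersley\\ \hline
$-\lim\log D_N^*/\log N$ & $3/4$ & $2/3$ & $5/8$ & $11/20$ & $1/2$ & $1$
\end{tabular}
\end{center}

For fixed $p$ and uniform $\theta$, the set $\cE(\theta)$ is a stationary point process. Its diffraction measure $\mu$ is defined by
\[
\int\Big|\sum_{x\in\cE(\theta)}g(x)\Big|^2d\theta=\int|\hat g|^2\,d\mu,\qquad \hat g(v)=\int g(x)e^{iv\cdot x}dx .
\]
Let $\mathcal S(r)=\mu\{0<|v|\le r\}$. A Poisson process has $\mathcal S(r)\asymp r^2$, and faster decay as $r\to0$ is called hyperuniformity.

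\begin{theorem}\label{thm2}
For almost every $p$ we have $\mathcal S(r)\le r^{2+2/d+o(1)}$ as $r\to0$. For almost every balanced $p$ we have $\mathcal S(r)=r^{2+2/d+o(1)}$.
\end{theorem}

Theorem \ref{thm1} also shows that Gaussian local statistics do not by themselves force the rate $N^{-1/2}$.

\begin{corollary}
Let all $a_j,\alpha_j,\theta_j$ be independent, with $\alpha_j,\theta_j$ uniform and the $a_j$ having a common density with $\E a_j^2=2$. There is a function $m(L)\to\infty$ with the following two properties. The finite-dimensional laws of $m^{-1/2}\psi_L(\cdot/L)$ converge to those of the Gaussian field with covariance $J_0(|x-y|)$, and $\sqrt N\,D_N^*(\cP_L)\to0$ in probability.
\end{corollary}

\begin{proof}
By Theorem \ref{thm1} there are $L_m\uparrow\infty$ such that, with $m$ waves, $\mathbb P(\sqrt ND_N^*>1/m)<1/m$ for all $L\ge L_m$. Put $m(L)=m$ on $[L_m,L_{m+1})$. The first property is the central limit theorem.
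\end{proof}

\section{Technical details: the upper bounds}

The letter $K\ge1$ denotes a power of $2$, and $|k|\sim K$ means $K\le|k|<2K$.

\subsection{Regular parameters.}
Let $P(\theta)$, $H(\theta)$, $T(\theta)$ be the first three derivatives of $f_\theta$ at $x=0$, and let $Q=\det H$. With $z_j=a_je^{i\theta_j}$,
\begin{equation}\label{jets}
P=-\sum_j(\operatorname{Im}z_j)\,\xi_j,\qquad H=-\sum_j(\operatorname{Re}z_j)\,\xi_j^{\otimes2},\qquad T=\sum_j(\operatorname{Im}z_j)\,\xi_j^{\otimes3}.
\end{equation}
By Vandermonde's determinant, the $\xi_j^{\otimes2}$ span the symmetric $2$-tensors and the $\xi_j^{\otimes3}$ span the symmetric $3$-tensors. We call $p$ \emph{regular} if $0$ is a regular value of each of the maps
\[
\theta\mapsto P,\qquad (\theta,u)\mapsto(P,Hu)\quad(u\in\mathbb S^1),\qquad \theta\mapsto(P,H).
\]
In that case $Z=\{P=0\}\subset\T^m$ is a compact $d$-manifold, and it carries the smooth positive measure $d\sigma=\delta(P)\,d\theta$.

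\begin{lemma}\label{reg}
The regular parameters form an open set. For each $\alpha$, almost every $a$ is regular. Uniformly on compact sets of regular parameters:
\begin{enumerate}
\item[(a)] $\sigma\{|Q|\le s\}\lesssim s$ for $s>0$;
\item[(b)] $f_\theta$ has $O(1)$ nondegenerate critical points in the unit disc.
\end{enumerate}
\end{lemma}

\begin{proof}
Openness follows from compactness. The linear map $z\mapsto(P,H)$ is onto, so all three maps are submersions once $a$ is included among the variables. The parametric Sard theorem gives the second claim.

Consider a point of $Z$ with $Q=0$ and $H\ne0$. There $H=t\,u^\perp\otimes u^\perp$ with $t\neq0$, and $dQ=t\,u\cdot(dH)u$. To first order, rotating $u$ changes $Hu$ only in the direction $u^\perp$. Regularity of the second map thus says that $(P,Q)$ is a submersion at this point, so $Q$ is a local coordinate on $Z$. Near a point with $H=0$, the three entries of $H$ are among local coordinates on $Z$. The set $\{|H|\le1,\ |\det H|\le s\}\subset\R^3$ has volume $O(s)$, and (a) follows.

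For (b) we use Gabrielov's theorem: the fibres of a projection of a compact subanalytic set have a bounded number of connected components \cite[Theorem 3.14]{BM}. Apply it to $\{(p,\theta,x):|x|\le1,\ P(\theta+\Xi x)=0\}$, with $p$ in a closed box.
\end{proof}

Let $p$ be regular. The map $Z\times\R^2\to\T^m$, $(\theta',x)\mapsto\theta'-\Xi x$, has Jacobian $|Q(\theta')|$. By Sard's theorem, for almost every $\theta$ all critical points of $f_\theta$ are nondegenerate, so $\cE(\theta)$ consists of those with $Q>0$. The area formula gives the Kac--Rice identity
\begin{equation}\label{KR}
\int\sum_{x\in\cE(\theta)}F(x,\theta+\Xi x)\,d\theta=\int_{\R^2}\int_ZF(x,\theta')\,Q_+(\theta')\,d\sigma\,dx .
\end{equation}
For a smooth weight $w$ on $\T^m$, define
\[
c_k[w]=\int_Ze^{-ik\cdot\theta}\,w\,Q_+\,d\sigma,\qquad c_k=c_k[1],\qquad \rho=c_0 .
\]
We have $\rho>0$ because $0\in Z$ and $Q(0)>0$. For bounded $g$ with compact support, \eqref{KR} gives the Fourier expansion
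\begin{equation}\label{Four}
\sum_{x\in\cE(\theta)}w(\theta+\Xi x)\,g(x)=\sum_{k\in\Z^m}c_k[w]\,\hat g(v_k)\,e^{ik\cdot\theta}\qquad\text{in }L^2(\T^m).
\end{equation}
In particular $\mu=\sum_k|c_k|^2\delta_{v_k}$.

\subsection{Stability of the extrema.}
Fix a smooth $\varphi\ge0$ supported in the unit disc with $\int\varphi=1$, and let $\varphi_V(x)=V^2\varphi(Vx)$. Note that $|\hat\varphi|\ge1/2$ on the unit disc.

\begin{lemma}\label{mass}
Uniformly on compact sets of regular parameters, for $K,V\ge1$,
\[
\sum_{|k|\sim K,\ |v_k|\le V}|c_k[w]|^2\lesssim\|w\|_{C^1}^2\,V^2\Big(\frac1K+\frac{V^2\log2K}{K^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\|w\|_{C^1}=1$, and let $G(\theta)$ be the left side of \eqref{Four} with $g=\varphi_V$. We compare $G(\theta)$ and $G(\theta+h)$ for $0<|h|\le1$.

Let $x\in\cE(\theta)$ have Hessian determinant $q\ge C_0|h|^{1/2}$, where $C_0$ is a large constant. The inverse Hessian at $x$ is $O(1/q)$. By the contraction principle there is a fixed $c>0$ such that each of $f_\theta$ and $f_{\theta+h}$ has exactly one critical point in the disc of radius $cq$ about $x$. Call the second one $x'$. Then $|x'-x|\lesssim|h|/q$. For large $C_0$ we get $|x'-x|\le cq/10$, and the determinant at $x'$ lies in $[q/2,2q]$.

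The same holds with $\theta$ and $\theta+h$ exchanged. By the uniqueness just stated, $x\mapsto x'$ is injective, and its range contains all points of $\cE(\theta+h)$ with determinant at least $2C_0|h|^{1/2}$.

A matched pair contributes $O(V^3|h|/q)$ to $G(\theta+h)-G(\theta)$, and an unmatched point contributes $O(V^2)$. Only points in $\{|x|\le1/V\}$, and pairs with a member there, contribute. By Lemma \ref{reg}(b) there are $O(1)$ of them. Hence $|G(\theta+h)-G(\theta)|^2\lesssim\Phi(\theta)+\Phi(\theta+h)$, where
\[
\Phi(\theta)=V^4\sum_{x\in\cE(\theta),\,|x|\le1/V}\Big(\mathbf 1_{\{Q\le2C_0|h|^{1/2}\}}+\frac{V^2|h|^2}{Q^2}\mathbf 1_{\{Q\ge|h|^{1/2}\}}\Big)(\theta+\Xi x).
\]
By \eqref{KR} and Lemma \ref{reg}(a),
\[
\int\Phi\,d\theta\lesssim V^2\big(|h|+V^2|h|^2\log(2/|h|)\big).
\]
Take $h=e_j/K$ for $j=1,\dots,m$, where $e_j$ are the coordinate vectors. Since $\sum_j|e^{ik_j/K}-1|^2\gtrsim1$ for $|k|\sim K$, Parseval's identity completes the proof.
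\end{proof}

\subsection{Small divisors.}
We want to average over $\alpha$, but both $v_k$ and $c_k$ depend on it. The next lemma will show that $c_k$ varies slowly on the scale $1/|k|$.

\begin{lemma}\label{deriv}
Near a regular parameter $p_0$, for every multi-index $\beta$ there are smooth weights $w_{\beta,\beta'}(p,\theta)$, independent of $k$, such that
\[
\partial_\alpha^\beta c_k=\sum_{|\beta'|\le|\beta|}k^{\beta'}c_k[w_{\beta,\beta'}].
\]
\end{lemma}

\begin{proof}
Fix $j$. We construct a smooth vector field $X=\partial_{\alpha_j}+Y(p,\theta)\cdot\nabla_\theta$ and a smooth function $\kappa$ such that
\[
XP=0,\qquad XQ=\kappa Q\qquad\text{near }\{p_0\}\times Z .
\]
Locally, regularity allows this in each of three cases. Where $Q\neq0$, solve $XP=0$ and put $\kappa=XQ/Q$. Where $Q=0$ and $H\neq0$, solve $XP=0$, $XQ=0$. Where $H=0$, solve $XP=0$, $XH=0$. A partition of unity glues the local solutions.

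Let $\delta_\eps$ be a smooth approximation of $\delta$ supported near $0$. Then $X\delta_\eps(P)=0$, and $XQ_+=\kappa Q_+$ almost everywhere on its support. For smooth $F(p,\theta)$, the divergence theorem gives
\[
\partial_{\alpha_j}\int F\,\delta_\eps(P)\,Q_+\,d\theta=\int\big(XF+(\kappa+\dv_\theta Y)F\big)\,\delta_\eps(P)\,Q_+\,d\theta .
\]
Let $\eps\to0$, take $F=e^{-ik\cdot\theta}w$, and iterate.
\end{proof}

For $r>0$ put
\[
J(K,r)=\#\{k:|k|\sim K,\ |v_k|\le r\},\qquad M(K,r)=\sum_{|k|\sim K,\ |v_k|\le r}|c_k|^2 .
\]

\begin{lemma}\label{mean}
Let $U$ be a small cube around a regular parameter, and let $\E$ be the average over $U$. For all $K\ge1$ and $r>0$,
\[
\E J(K,r)\lesssim r^2K^d,\qquad \E M(K,r)\lesssim r^2\Big(\frac1K+\frac{r^2\log2K}{K^2}\Big).
\]
\end{lemma}

\begin{proof}
For $r\ge1/2$ both bounds hold without averaging. The second is Lemma \ref{mass}. For the first, each choice of $k_3,\dots,k_m$ leaves $O(r^2)$ choices of $(k_1,k_2)$.

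Let $r<1/2$ and fix $a$. Divide the cube of directions into $K^m$ equal cubes $B$. Suppose that $|k|\sim K$ and that $|v_k|\le r$ somewhere in $B$; call such a $k$ relevant for $B$. Then $|v_k|\lesssim1$ on all of $B$.

If $k_i$ is the largest coordinate in modulus, then $\sum_{j\ne i}|k_j|\ge|k_i|-1/2$. So there is a second coordinate with $|k_l|\gtrsim K$. The map $(\alpha_i,\alpha_l)\mapsto k_i\xi_i+k_l\xi_l$ is at most two-to-one, and its Jacobian is $|k_ik_l||\xi_i\wedge\xi_l|\gtrsim K^2$. Therefore
\begin{equation}\label{sd}
|\{\alpha\in B:|v_k|\le r\}|\lesssim K^{-(m-2)}(r/K)^2\asymp r^2|B| .
\end{equation}
There are $O(K^d)$ relevant $k$, and the bound for $J$ follows.

By the Sobolev inequality on $B$ and Lemma \ref{deriv},
\[
\sup_B|c_k|^2\lesssim\sum_{|\beta|\le m}\frac{K^{-2|\beta|}}{|B|}\int_B|\partial_\alpha^\beta c_k|^2\,d\alpha\lesssim\sum_w\frac1{|B|}\int_B|c_k[w]|^2\,d\alpha,
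\]
where $w$ runs over a fixed finite list of weights. By Lemma \ref{mass} with $V=O(1)$, the sum of the right side over the relevant $k$ is $O(1/K)$. Together with \eqref{sd} this gives $\int_BM(K,r)\,d\alpha\lesssim|B|r^2/K$. Now sum over $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(i).}\label{upper}
We combine an average over rotations, as in \cite{BCT}, with the Rademacher--Menshov dyadic decomposition, as in \cite{Sc}. Adding the same angle $\zeta$ to all $\alpha_j$ leaves $c_k$, $J$ and $M$ unchanged and rotates each $v_k$ by $\zeta$. In this subsection, $\E$ is the average over $p\in U$, $\zeta\in\T$ and $\theta\in\T^m$. Let
\[
\Delta(L)=\sup_{R\subset[0,L]^2}\big|\#(\cE(\theta)\cap R)-\rho|R|\big| .
\]
We claim that, for $L$ a large power of $2$,
\begin{equation}\label{claim}
\E\Delta(L)\lesssim L^{1-1/d}(\log L)^{5/2}.
\end{equation}
Markov's inequality and the Borel--Cantelli lemma then give $\Delta(L)\lesssim L^{1-1/d}(\log L)^4$ almost everywhere along powers of $2$. Since $\Delta$ is increasing, the same holds for all large $L$. Countably many cubes $U$ cover the regular parameters. Finally $N=\rho L^2+O(\Delta(L))$ and $D_N^*\le2\Delta(L)/N$. So \eqref{claim} proves (i).

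\subsubsection{Smoothing.}
Let $V$ be the power of $2$ in $(L^{1/d}/2,L^{1/d}]$. A \emph{mesh rectangle} is a rectangle $A\subset[-2L,2L]^2$ with corners in $V^{-1}\Z^2$. Put
\[
S_A=\sum_{x\in\cE(\theta)}(\mathbf 1_A*\varphi_V)(x)-\rho|A|=\sum_{k\ne0}c_k\,\hat{\mathbf 1}_A(v_k)\,\hat\varphi(v_k/V)\,e^{ik\cdot\theta}.
\]
Every $R\subset[0,L]^2$ satisfies $\mathbf 1_{A^-}*\varphi_V\le\mathbf 1_R\le\mathbf 1_{A^+}*\varphi_V$ for mesh rectangles $A^\pm$, possibly empty, with $|A^+|-|A^-|\lesssim L/V$. Hence
\[
\Delta(L)\le\max_A|S_A|+O(L/V).
\]
Split $S_A=S_A'+S_A''$ according to whether $|k|<V^2$ or $|k|\ge V^2$. We use $|\hat\varphi(v/V)|\lesssim(1+|v|/V)^{-2}$. If $A$ has sides $\ell_1,\ell_2$, we also use
\[
|\hat{\mathbf 1}_A(v)|\le\prod_{i=1,2}\min(\ell_i,2/|v_i|).
\]

\subsubsection{Low frequencies.}
Group the $k$ by $r/2<|v_k|\le r$, for dyadic $r$ with $1/L\le r\lesssim L$. Include all $k$ with $|v_k|\le1/L$ in the first group. In each group, the mean over $\zeta$ of $\prod_i\min(4L,2/|(v_k)_i|)$ is $O(r^{-2}\log L)$. By Cauchy--Schwarz and Lemma \ref{mean},
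\begin{align*}
\E\max_A|S_A'|&\lesssim\sum_{K<V^2}\sum_r\frac{\log L}{r^2(1+r/V)^2}\big(\E J(K,r)\,\E M(K,r)\big)^{1/2}\\
&\lesssim\sum_{K<V^2}\Big(K^{(d-1)/2}(\log L)^2+VK^{d/2-1}(\log L)^{3/2}\Big)\lesssim V^{d-1}(\log L)^{5/2}.
\end{align*}

\subsubsection{High frequencies.}
Let $\vartheta(s)=\min(s,1/s)$. On a circle of radius $|v|\asymp r$, one of the two coordinates is $\gtrsim r$, and the mean of $\min(\ell_i,2/|v_i|)^2$ is $O(\ell_i/r)$. So the mean of $|\hat{\mathbf 1}_A|^2$ over this circle is
\[
\lesssim|A|\,r^{-2}\big(\vartheta(\ell_1r)+\vartheta(\ell_2r)\big).
\]
Lemma \ref{mean} gives
\[
\sum_{K\ge V^2}\E M(K,r)\lesssim r^2V^{-2}(1+r/V)^2\log L .
\]
It also shows that almost surely $v_k\ne0$ for all $k\neq0$. Summing over all dyadic $r>0$ and using Parseval's identity, we obtain
\begin{equation}\label{var}
\E|S_A''|^2\lesssim|A|\,V^{-2}\log L .
\end{equation}

There are $O((\log L)^2)$ shapes of dyadic mesh rectangles. Every mesh rectangle is a non-overlapping union of dyadic ones, with at most four of each shape, and $S_A''$ is additive in $A$. Thus
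\[
\max_A|S_A''|\le4\sum_{\text{shapes}}\Big(\sum_{A\text{ dyadic of this shape}}|S_A''|^2\Big)^{1/2}.
\]
The rectangles of one shape have total area $O(L^2)$. So \eqref{var} gives $\E\max_A|S_A''|\lesssim(L/V)(\log L)^{5/2}$. Since $V^{d-1}\asymp L/V\asymp L^{1-1/d}$, this proves \eqref{claim}.\qed

\subsection{The upper bound in Theorem \ref{thm2}.}
By Lemma \ref{mean} and the Borel--Cantelli lemma, almost every $p$ satisfies, for every $\delta>0$,
\begin{align}
|v_k|&\gtrsim_\delta|k|^{-d/2-\delta}&&(k\ne0),\label{D1}\\
M(K,r)&\lesssim_\delta r^{2-\delta}K^{-1+\delta}&&(K\ge1,\ r\le1).\label{D2}
\end{align}
By \eqref{D1}, only $K\ge r^{-2/d+o(1)}$ contribute to $\mathcal S(r)$. Summing \eqref{D2} over these $K$ gives $\mathcal S(r)\le r^{2+2/d+o(1)}$.\qed

\section{Technical details: the lower bounds}

Let $W=\ker\Xi^T\subset\R^m$, a subspace of dimension $d$. For regular $p$, let
\[
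\widetilde\Gamma=\{(\theta,u)\in\T^m\times\mathbb S^1:P=0,\ Hu=0\}.
\]
This is a compact manifold of dimension $d-1$. On it $H=t\,u^\perp\otimes u^\perp$, where $t=\tr H$. The involutions $u\mapsto-u$ and $\theta\mapsto\theta+(\pi,\dots,\pi)$ generate a free action on $\widetilde\Gamma$. We denote the quotient by $\Gamma$.

\subsection{Degenerate critical points.}

\begin{lemma}\label{fold}
If $p$ is balanced, then $Q$ has a zero on $Z$. Hence $\Gamma\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $Q\neq0$ on $Z$. The values of $s=(\sin\theta_j)_j$ on $Z$ form the polytope
\[
\Pi=\Big\{s\in[-1,1]^m:\sum_js_ja_j\xi_j=0\Big\}.
\]
At a vertex of $\Pi$, all coordinates other than two, say $i$ and $l$, equal $\pm1$. Above this vertex,
\[
Q=a_ia_l\cos\theta_i\cos\theta_l\,(\xi_i\wedge\xi_l)^2 .
\]
Suppose some $s'\in\Pi$ had $|s_i'|=1$. Lift the segment from the vertex to $s'$ with all $\cos\theta_j\ge0$, and lift the way back with the sign of $\cos\theta_i$ reversed. This is a path in $Z$ along which $Q$ changes sign, a contradiction.

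So $|s_i|<1$ on $\Pi$, and likewise $|s_l|<1$. The projection of $\Pi$ to the other $m-2$ coordinates is then nonempty, closed and relatively open in $[-1,1]^{m-2}$. It is therefore the whole cube, which means that the waves $i,l$ dominate.
\end{proof}

\begin{lemma}\label{bdry}
Let $p$ be regular, $k\in2\Z^m$, and $\omega\in\R^m$ a unit vector. Then
\[
i(k\cdot\omega)\,c_k=-\int_\Gamma e^{-ik\cdot\theta}\,b\,d\nu+O(|v_k|),\qquad b=t^2\,T(u,u,u)\,(u\cdot\partial_\omega P),
\]
locally uniformly in $p$. Here $\partial_\omega=\omega\cdot\nabla_\theta$, and $\nu$ is a smooth positive measure that depends smoothly on $p$.
\end{lemma}

\begin{proof}
Write $\nabla_x=\Xi^T\nabla_\theta$, so that $\nabla_xP=H$. Let $H^\sharp$ be the adjugate of $H$, and put $\mathcal V=H^\sharp\partial_\omega P$. The adjugate of a Hessian is divergence-free, so $\dv_x\mathcal V=\partial_\omega Q$. Also $H\mathcal V=Q\,\partial_\omega P$. Hence, for smooth functions $\phi$ and $\chi$,
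\[
\partial_\omega\big(\phi(P)\,Q\,\chi(Q)\big)=\dv_x\big(\phi(P)\chi(Q)\mathcal V\big)+\phi(P)\chi'(Q)\big(Q\,\partial_\omega Q-\mathcal V\cdot\nabla_xQ\big).
\]
Integrate against $e^{-ik\cdot\theta}$. Let $\phi\to\delta$, and then take $\chi=\chi_0(\cdot/\eps)$ with $\eps\to0$, where $\chi_0$ is a smooth increasing step from $0$ to $1$. The left side tends to $i(k\cdot\omega)c_k$, and the divergence term is $O(|v_k|)$.

By Lemma \ref{reg}(a), $\int\chi'(Q)\,d\sigma=O(1)$. So the term containing $Q\,\partial_\omega Q$ tends to $0$. Since $\mathcal V\cdot\nabla_xQ=O(|H|^2)$, a small neighbourhood of $\{H=0\}$ contributes uniformly little to the last term. That term therefore tends to
\[
-\int_{H\ne0}e^{-ik\cdot\theta}\,(\mathcal V\cdot\nabla_xQ)\,\delta(P)\,\delta(Q)\,d\theta .
\]
Diagonalizing $H$ shows that $\delta(Q)=\frac12\int_{\mathbb S^1}\delta(Hu)\,du$ for $H\ne0$. On $\widetilde\Gamma$ we have $H^\sharp=t\,u\otimes u$ and $\nabla_xQ=t\,T(u,u,\cdot)$, so $\mathcal V\cdot\nabla_xQ=b$. The integrand $e^{-ik\cdot\theta}b$ is invariant under both involutions and vanishes where $H=0$. Take $\nu$ to be the image of $\frac12\delta(P)\delta(Hu)\,d\theta\,du$ in $\Gamma$.
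\end{proof}

\subsection{Stationary points.}
Fix $\alpha$. For $\omega\in W\setminus\{0\}$, consider the critical points on $\Gamma$ of the locally defined function $\omega\cdot\theta$. They correspond to the critical points of the Lagrangian
\[
\mathcal L=\omega\cdot\theta-\eta\cdot P-\gamma\cdot Hu,\qquad \eta,\gamma\in\R^2 .
\]
The equations are $\omega=\nabla_\theta(\eta\cdot P+\gamma\cdot Hu)$ and the first three of
\begin{equation}\label{crit}
P=0,\qquad Hu=0,\qquad \gamma\cdot Hu^\perp=0,\qquad H\eta+T(u,\gamma,\cdot)=0 .
\end{equation}
The fourth equation in \eqref{crit} expresses $\Xi^T\omega=0$. Call a critical point \emph{active} if $\gamma=0$.

At an inactive point we have $b=0$. Indeed, either $t=0$, or the third equation gives $\gamma\parallel u$ and the fourth then gives $T(u,u,u)=0$.

\begin{lemma}\label{morse}
For almost every balanced $a$ there is a unit vector $\omega\in W$ with the following properties.
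\begin{enumerate}
\item[(a)] All critical points are nondegenerate, and $b\ne0$ at the active ones.
\item[(b)] There is at least one active point.
\item[(c)] The critical values at distinct active points of $\Gamma$ have distinct gradients with respect to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three properties are unchanged when $\omega$ is rescaled. We show that (a) and (c) hold for almost every $(a,\omega)\in(0,\infty)^m\times W$, a space of dimension $2m-2$. We then show that for almost every balanced $a$, (b) holds for a set of $\omega$ of positive measure.

\emph{(a)} By \eqref{jets}, the pair $(H,T)$ is a surjective linear function of $z$, and $P$ is minus the trace of $T$. On $\{P=0\}$ we can thus vary $H$ and the traceless tensor $T$ freely. Traceless symmetric $3$-tensors form a plane, and on it $T\mapsto T(u,\gamma,\cdot)$ is an isomorphism onto $\R^2$ whenever $\gamma\ne0$.

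Call a solution $(z,u,\eta,\gamma)$ of \eqref{crit} with $(\eta,\gamma)\ne0$ \emph{exceptional} if it lies in one of the following families.
\begin{itemize}
\item $H=0$, $T=0$, $\gamma\parallel u$. This family has dimension $(2m-7)+1+2+1=2m-3$.
\item $\gamma=0$, $H\ne0$, $T(u,u,u)=0$. Here $\eta\parallel u$, so the dimension is $(2m-5)+1+1=2m-3$.
\item $\gamma=0$, $H=0$. Here $(a,\omega)$ depends only on $(z,\eta)$, which has $(2m-5)+2=2m-3$ parameters.
\end{itemize}
Exceptional solutions therefore occur only for a null set of $(a,\omega)$.

We claim that at any other solution, the seven scalar equations \eqref{crit} have independent differentials. It suffices to check the last five on $\{P=0\}$.

Suppose $\gamma\ne0$. Varying $T$ changes only the fourth equation, and changes it arbitrarily. Varying $H$ changes the second arbitrarily. To change the third while keeping the second, vary the entry $u^\perp\cdot Hu^\perp$ if $\gamma\cdot u^\perp\neq0$, or vary $\gamma$ along $u^\perp$ if $t\ne0$. If neither is possible, then $H=0$ and $\gamma\parallel u$. This forces $T=0$, so the solution is exceptional.

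Suppose $\gamma=0$. Then $t\ne0$ and $T(u,u,u)\ne0$. Varying $H$ controls the second equation. Varying $\gamma$ along $u^\perp$ controls the third and keeps the second. Varying $\gamma$ along $u$ and $\eta$ along $u^\perp$ keeps both, and changes the fourth by the independent vectors $T(u,u,\cdot)$ and $tu^\perp$. This proves the claim.

Varying $\omega\in W$ controls the remaining $d$ components of $\nabla\mathcal L$. So $\nabla\mathcal L$, as a function of $(\theta,u,\eta,\gamma,a,\omega)$, is a submersion at its non-exceptional zeros. By the parametric Sard theorem, for almost every $(a,\omega)$ all critical points of $\mathcal L$ are non-exceptional and nondegenerate. The latter is equivalent to nondegeneracy on $\Gamma$. At an active point $\eta=su$ with $s\neq0$, so $u\cdot\partial_\omega P=|\omega|^2/s\neq0$. Hence $b\ne0$ there.

\emph{(c)} Almost every $\omega\in W$ has no zero coordinate. Let $h$ be the critical value at an active point. Then
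\[
\omega_j=-a_j(\xi_j\cdot\eta)\cos\theta_j,\qquad \partial_{a_j}h=\partial_{a_j}\mathcal L=(\xi_j\cdot\eta)\sin\theta_j .
\]
So $\nabla_ah$ determines the nonzero numbers $(\xi_j\cdot\eta)e^{i\theta_j}$. Their moduli determine $\eta\otimes\eta$, and hence $\pm\eta$ and $\pm u$. Their arguments then determine $\theta$ up to adding $(\pi,\dots,\pi)$. Thus the point of $\Gamma$ is determined.

\emph{(b)} The set $\mathcal B=\{(z,\eta):P=0,\ H\eta=0,\ \eta\neq0\}$ is a vector bundle over $\R^2\setminus\{0\}$. It is therefore a connected analytic manifold, of dimension $2m-2$. Define
\[
\Psi(z,\eta)=\big((|z_j|^2)_j,\ \omega\big),\qquad \omega_j=-(\xi_j\cdot\eta)\operatorname{Re}z_j .
\]
For regular $a$, an active point exists exactly when $((a_j^2)_j,\omega)$ lies in the image of $\Psi$.

Where all $\xi_j\cdot\eta\ne0$, we may use $(\omega,\eta,y)\in W\times\R^2\times W$ as coordinates, with $y=\operatorname{Im}z$. In these coordinates $|z_j|^2=y_j^2+\omega_j^2/(\xi_j\cdot\eta)^2$. Suppose also that all $y_j\ne0$. A vector $(\dot\omega,\dot\eta,\dot y)$ in $\ker d\Psi$ then satisfies
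\[
\dot\omega=0,\qquad \dot y_j=\lambda_j\,\xi_j\cdot\dot\eta,\qquad\text{where}\quad \lambda_j=\frac{\omega_j^2}{y_j(\xi_j\cdot\eta)^3}.
\]
Since $\dot y\in W$, the kernel is trivial if the matrix $\sum_j\lambda_j\,\xi_j\otimes\xi_j$ is invertible.

Because $m\geq4$, there is a vector in $W$ whose only zero coordinate is the second. Take $y$ close to it, $\eta$ close to $\xi_1^\perp$, and $\omega$ without zero coordinates. Then $|\lambda_1|$ and $|\lambda_2|$ are large and the other $\lambda_j$ are bounded, so the matrix is invertible. By analyticity, $\Psi$ is a local diffeomorphism at almost every point of $\mathcal B$.

Let $\mathcal N$ be the set of regular balanced $a$ for which active points exist only for a null set of $\omega$. Over $\mathcal N$, the projection $\mathcal B\to\{a\}$ is a submersion by regularity, and its fibres are nonempty by Lemma \ref{fold}. If $\mathcal N$ had positive measure, so would the part of $\mathcal B$ above it. But by Fubini's theorem the image of that part under $\Psi$ is null, a contradiction.
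\end{proof}

\subsection{Large Fourier coefficients.}

\begin{lemma}\label{large}
For almost every balanced $p$, every $\delta>0$ and all sufficiently small dyadic $r$, there is $k\in\Z^m$ with
\[
r/2\le|v_k|\le r,\qquad |k|\le r^{-2/d-\delta},\qquad |c_k|\ge r^{1+1/d+\delta}.
\]
\end{lemma}

\begin{proof}
Fix $\alpha$ satisfying \eqref{D1}, a regular $a_0$ as in Lemma \ref{morse}, and its vector $\omega_0$. By a countable covering and Fubini's theorem, it suffices to treat almost every $a$ near $a_0$. It also suffices to treat a fixed $\delta<1/d^2$ and to allow $O(\delta)$ in place of $\delta$ in the conclusion.

\emph{Choice of $k$.} Let $y_W$ be the orthogonal projection of $y$ onto $W$. The convex body
\[
\mathfrak B_s=\{y\in\R^m:|y_W|\le s^{-2/d},\ |\Xi^Ty|\le s\}
\]
has volume independent of $s$. By \eqref{D1}, its first minimum with respect to $2\Z^m$ is at least $s^{o(1)}$ as $s\to0$. By Minkowski's second theorem, the product of the successive minima is bounded, so the last minimum is at most $s^{-o(1)}$. Hence every translate of $s^{-o(1)}\mathfrak B_s$ meets $2\Z^m$.

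Take $s=r^{1+\delta/2}$, and centre the translate at $r^{-2/d-\delta}\omega_0+y'$, where $y'\perp W$ and $|\Xi^Ty'|=3r/4$. We obtain $k\in2\Z^m$, independent of $a$, such that as $r\to0$
\[
|v_k|=(\tfrac34+o(1))\,r,\qquad \tau:=|k_W|=(1+o(1))\,r^{-2/d-\delta},\qquad \omega:=k_W/\tau\to\omega_0 .
\]

\emph{Asymptotics of $c_k$.} Apply Lemma \ref{bdry} with this $\omega$, so that $k\cdot\omega=\tau$. In each chart of $\Gamma$ we have $k\cdot\theta=\tau\,\omega\cdot\theta+O(r)$. For $a$ near $a_0$ and $\omega\in W$ near $\omega_0$, the critical points of $\omega\cdot\theta$ persist and move smoothly, and no new ones appear. Inactive points stay inactive, so $b$ vanishes at them. The method of stationary phase \cite[Chapter VIII]{St} on the $(d-1)$-manifold $\Gamma$ gives
\begin{equation}\label{sp}
c_k=\tau^{-(d+1)/2}\Big(F(a)+O\big(\tau^{-1}+r\tau^{(d-1)/2}\big)\Big),\qquad F(a)=\sum_{l=1}^nB_l(a,\omega)\,e^{-i\tau h_l(a,\omega)} .
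\end{equation}
Here $h_1,\dots,h_n$ are the critical values at the $n\ge1$ points that are active at $(a_0,\omega_0)$. The $B_l$ are smooth and do not vanish. Since $\delta<1/d^2$, the error in the bracket is $o(r^\delta)$.

\emph{$F$ is rarely small.} By Lemma \ref{morse}(c), there is a direction $e$ in amplitude space such that the numbers $\partial_eh_l$ are distinct near $(a_0,\omega_0)$. We have
\[
\tau^{-j}\partial_e^jF=\sum_l(-i\,\partial_eh_l)^jB_le^{-i\tau h_l}+O(1/\tau).
\]
By Vandermonde's determinant, $\max_{0\le j<n}\tau^{-j}|\partial_e^jF|\gtrsim1$ for large $\tau$. Also $|\partial_e^jF|\lesssim\tau^j$ for $j\le n$.

Cut the lines parallel to $e$ into intervals of length $c/\tau$, with $c$ small. On each interval, for some $j<n$, the real or imaginary part of $\partial_e^jF$ has modulus $\gtrsim\tau^j$ throughout. If $j=0$, then $|F|\gtrsim1$ on the interval. If $j\ge1$, we use the sublevel estimate \cite{CCW}: a real function with $|g^{(j)}|\ge\Lambda$ on an interval satisfies $|\{|g|\le s\}|\le C_j(s/\Lambda)^{1/j}$. Summing over the intervals and integrating over the lines, we find that
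\[
|\{a\text{ near }a_0:|F(a)|\le r^\delta\}|\lesssim r^{\delta/n}.
\]
This is summable over dyadic $r$. By the Borel--Cantelli lemma and \eqref{sp}, almost every $a$ near $a_0$ satisfies
\[
|c_k|\gtrsim r^\delta\tau^{-(d+1)/2}\gtrsim r^{1+1/d+O(\delta)}
\]
for all small dyadic $r$.
\end{proof}

Since $\mathcal S$ is increasing, Lemma \ref{large} gives $\mathcal S(r)\ge r^{2+2/d+o(1)}$. This completes the proof of Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm1}(ii).}
Fix a regular balanced $p$ satisfying \eqref{D1}, \eqref{D2} and the conclusion of Lemma \ref{large}. Fix a small $\eps>0$ and a much smaller $\delta>0$. For $L$ a large power of $2$, choose a dyadic $r\asymp L^{-1+\eps}$ and the corresponding $k$ from Lemma \ref{large}. Let $g\in C_c^\infty((0,1)^2)$ have integral $1$. By \eqref{Four},
\[
I(\theta):=\sum_{x\in\cE(\theta)}g(x/L)\,e^{-iv_k\cdot x}=L^2\big(c_ke^{ik\cdot\theta}+I'(\theta)\big),
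\]
where
\[
\int|I'|^2\,d\theta=\sum_{k'\ne k}|c_{k'}|^2\,\big|\hat g\big(L(v_{k'}-v_k)\big)\big|^2 .
\]

Lemma \ref{mass} gives $\mu\{|v|\le V\}\lesssim V^4$ for $V\ge1$, and $\hat g$ decays rapidly. So the terms with $|v_{k'}-v_k|>L^{-1+\delta}$ contribute less than any power of $1/L$. In the remaining terms, $|v_{k'}|\le2r$, and \eqref{D1} gives $|k'-k|\ge L^{2/d-O(\delta)}$. Since $|k|\lesssim L^{2/d-2\eps/d+\delta}$, it follows that $|k'|\ge L^{2/d-O(\delta)}$. By \eqref{D2},
\[
\int|I'|^2\,d\theta\lesssim r^2L^{-2/d+O(\delta)},\qquad\text{whereas}\qquad |c_k|^2\gtrsim r^2L^{-2/d+2\eps/d-2\delta}.
\]
By Chebyshev's inequality, $|I'|>|c_k|/2$ has probability $O(L^{-\eps/d})$, which is summable over powers of $2$. Thus, for almost every $\theta$ and all large such $L$,
\[
|I(\theta)|\ge L^2|c_k|/2\gtrsim L^{1-1/d}.
\]

Now let $L\le L'<2L$. Apply \eqref{KH} to $\cP_{L'}$ and
\[
G(y)=g(L'y/L)\,e^{-iL'v_k\cdot y}.
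\]
The sum in \eqref{KH} equals $I(\theta)$. We have $N\asymp L^2$ by part (i), and $L|v_k|\asymp L^\eps$. Hence $N\int G=O(1)$ by the rapid decay of $\hat g$, and $\int|\partial_1\partial_2G|\lesssim L^{2\eps}$. It follows that
\[
D_N^*(\cP_{L'})\gtrsim L^{-1-1/d-2\eps}\asymp N^{-\frac12-\frac1{2d}-\eps}
\]
for all large $L'$. Letting $\eps\to0$ along a sequence and using (i) proves (ii).\qed

\begin{thebibliography}{99}
\bibitem{Be} M. V. Berry, Regular and irregular semiclassical wavefunctions, J. Phys. A 10 (1977), 2083--2091.
\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{BH} M. Bj\"orklund and T. Hartnick, Hyperuniformity and non-hyperuniformity of quasicrystals, arXiv:2210.02151.
\bibitem{BCT} L. Brandolini, L. Colzani and G. Travaglini, Average decay of Fourier transforms and integer points in polyhedra, Ark. Mat. 35 (1997), 253--275.
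\bibitem{CMW} V. Cammarota, D. Marinucci and I. Wigman, On the distribution of the critical values of random spherical harmonics, J. Geom. Anal. 26 (2016), 3252--3324.
\bibitem{CW} V. Cammarota and I. Wigman, Fluctuations of the total number of critical points of random spherical harmonics, arXiv:1510.00339.
\bibitem{CH} Y. Canzani and B. Hanin, Local universality for zeros and critical points of monochromatic random waves, arXiv:1610.09438.
\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999), 981--1015.
\bibitem{DF} D. Dolgopyat and B. Fayad, Deviations of ergodic sums for toral translations I. Convex bodies, arXiv:1206.4853.
\bibitem{HJKW} A. Haynes, A. Julien, H. Koivusalo and J. Walton, Statistics of patterns in typical cut and project sets, arXiv:1702.04041.
\bibitem{KL} H. Koivusalo and J. Lagac\'e, Sharp density discrepancy for cut and project sets: an approach via lattice point counting (with an appendix by M. Bj\"orklund and T. Hartnick), arXiv:2401.01803.
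\bibitem{LR} R. Lachi\`eze-Rey, Diophantine Gaussian excursions and random walks, arXiv:2104.07290.
\bibitem{LH} M. S. Longuet-Higgins, The statistical analysis of a random, moving surface, Phil. Trans. Roy. Soc. London A 249 (1957), 321--387.
\bibitem{PS} F. Pausinger and S. Steinerberger, On the distribution of local extrema in quantum chaos, arXiv:1406.4673.
\bibitem{RSW} R. R\"uhr, Y. Smilansky and B. Weiss, Classification and statistics of cut-and-project sets, J. Eur. Math. Soc. 26 (2024).
\bibitem{Sc} W. M. Schmidt, Metrical theorems on fractional parts of sequences, Trans. Amer. Math. Soc. 110 (1964), 493--518.
\bibitem{So} E. Soprunova, Zeros of systems of exponential sums and trigonometric polynomials, arXiv:math/0401074.
\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.
\end{thebibliography}

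\end{document}
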